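\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fC}{\mathfrak C}
\newcommand{\LE}{\mathsf{LE}}
\newcommand{\radint}{\operatorname{rad}_{\mathrm{int}}}
\newcommand{\radext}{\operatorname{rad}_{\mathrm{ext}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of the logarithmic corrections to scaling in the four-dimensional uniform spanning tree}
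\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchcroft and Sousi showed that the past of the origin in the uniform spanning tree of $\Z^4$ has intrinsic radius, volume, and extrinsic radius with tails of order $(\log n)^{1/3}n^{-1}$, $(\log n)^{1/6}n^{-1/2}$, and $(\log n)^{2/3+o(1)}n^{-2}$ respectively. We give a short proof of all three estimates, and remove the $o(1)$ from the last of them. The proof uses Wilson's algorithm, the mass-transport principle, and three known estimates for a single random walk. Its main step bounds the time that a walk needs to hit the subtree spanned by a sparse random set of vertices, by estimating in two ways the volume of one component of the complement of this subtree.
\end{abstract}

\section{Introduction}

Dimension four is the upper-critical dimension of the uniform spanning tree. In higher dimensions, the finite pieces that hang off the trees of the uniform spanning forest have the same tail exponents as critical branching random walk \cite{Hut20}. In four dimensions these exponents persist, but the tails acquire logarithmic factors, which were identified by Hutchcroft and Sousi \cite{HS}. The purpose of this paper is to derive these factors by a much shorter and more elementary argument.

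We begin with the definitions. The \textbf{uniform spanning tree} $\fT$ of $\Z^4$ is the weak limit of uniformly chosen spanning trees of the boxes $\Lambda_r=[-r,r]^4\cap\Z^4$. Its law is translation invariant, and it is almost surely connected and one-ended \cite{Pem,BLPS}. Each vertex $x$ is therefore the start of exactly one infinite simple path $\Gamma(x)$ in $\fT$, called its \textbf{future}. The \textbf{past} of $x$ is the finite set $\fP(x)=\{y: x\in\Gamma(y)\}$, which consists of $x$ and the finite components of $\fT\setminus\{x\}$. The \textbf{intrinsic radius} $\radint(\fP(x))$ and the \textbf{extrinsic radius} $\radext(\fP(x))$ are the largest distances from $x$ to a vertex of $\fP(x)$, measured in $\fT$ and in $\Z^4$ respectively. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ indicate relations valid up to positive universal constants, and $c$ and $C$ denote such constants.

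\begin{theorem}[The intrinsic radius and the volume]\label{thm:main}
The past $\fP=\fP(0)$ of the origin in the uniform spanning tree of $\Z^4$ satisfies
\[
\P(\radint(\fP)\geq n)\asymp\frac{(\log n)^{1/3}}{n}
\qquad\text{and}\qquad
\P(|\fP|\geq n)\asymp\frac{(\log n)^{1/6}}{n^{1/2}}
\]
for every $n\geq2$.
\end{theorem}

This is \cite[Theorem 1.1]{HS}. The same argument determines the tail of the extrinsic radius.

\begin{theorem}[The extrinsic radius]\label{thm:ext}
In the same setting,
\[
\P(\radext(\fP)\geq n)\asymp\frac{(\log n)^{2/3}}{n^2}
\]
for every $n\geq 2$.
\end{theorem}

In \cite[Theorem 1.2]{HS} the upper bound carries an extra factor $(\log n)^{o(1)}$, which the authors expected to be removable. To our knowledge the sharp bound is new.

\begin{remark}
The paper \cite{HS} also treats the $0$-wired spanning forest and the Abelian sandpile. We do not consider those models here.
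\end{remark}

\textbf{Relation to previous work.}
The proof in \cite{HS} is based on the interlacement Aldous--Broder algorithm \cite{Hut18}. It requires concentration estimates for the capacity of loop-erased random walk, a separate one-arm estimate for the $0$-wired forest, and, for the extrinsic radius, a theory of typical times. We need none of these, and no result of \cite{HS} is used below. Later work in four dimensions concerns the volume of intrinsic balls and the random walk on the tree \cite{HH}, a law of large numbers for the capacity of loop-erased walk \cite{Mar}, and the local scaling limit of the tree \cite{Liu}. Our argument is independent of these papers as well. As in \cite{HS}, the exponent $1/3$ is supplied by Lawler's theorem \cite{Law91,Law95} on the length of loop-erased walk.

Several of the ideas we use have earlier sources. The random set of marked vertices plays the role of the ghost field in percolation \cite{AB}. The symmetry argument in Lemma~\ref{lem:large} is due to Lyons, Peres, and Schramm \cite{LPS}, and also appears in \cite[Section 3.1]{HS}. Running Wilson's algorithm on finer and finer nets is a standard method in low dimensions \cite{Sch,BM}. Li, Liu, and Shiraishi \cite{LLS} recently used it to find the tail exponents of the past in $\Z^3$, up to subpolynomial errors. In those works the net is controlled by hitting estimates for a single loop-erased path, whereas in $\Z^4$ a single path is hit at a given scale with only logarithmically small probability. Proposition~\ref{prop:hit} replaces those estimates. Finally, the passage from the radius to the volume in Section~\ref{sec:upper} is the truncated first moment argument of \cite[Section 7]{HS}, and our lower bound rests on the same scarcity of intersections inside a box as the volume lower bound proved there.

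\subsection{About the proof and organization}

Mark each vertex independently with probability $p$, and let $\fS_p$ be the union of the futures of the marked vertices. Suppose that a random walk typically needs time $t$ to hit $\fS_p$, and consider the component of the origin in $\fT\setminus\fS_p$. This component contains no marks, which forces its volume to be $O(1/p)$. On the other hand, a walk that survives for time $t$ fills a region of volume $t^2$, and two walks in this region meet with probability of order $1/\log t$. By Wilson's algorithm, the component should therefore have volume at least of order $t^2/\log t$. Comparing the two bounds gives $t^2/\log t\lesssim 1/p$.

If this inequality is sharp, each mark contributes to $\fS_p$ a branch of length $n\approx t(\log t)^{-1/3}$ and diameter $\sqrt t$. The density of $\fS_p$ is then $np\approx(\log t)^{2/3}/t$. This density should also be the probability that the past has volume at least $1/p$, intrinsic radius at least $n$, or extrinsic radius at least $\sqrt t$.

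Accordingly, for $k\geq0$ we define the scales
\begin{equation}\label{eq:scales}
r_k=2^k,\qquad n_k=\frac{4^k}{(k+1)^{1/3}},\qquad p_k=\frac{k+1}{16^k},\qquad q_k=n_kp_k=\frac{(k+1)^{2/3}}{4^k}.
\end{equation}
Each of $r_k$, $n_k$ and $1/p_k$ grows by a factor between $2$ and $16$ at every step. By monotonicity, Theorems~\ref{thm:main} and \ref{thm:ext} are equivalent to the statement that
\begin{equation}\label{eq:goal}
\P(\radint(\fP)\geq n_k)\asymp\P(|\fP|\geq 1/p_k)\asymp\P(\radext(\fP)\geq r_k)\asymp q_k .
\end{equation}
In proving either direction of \eqref{eq:goal} we may assume that $k$ is large and multiply the thresholds by constants.

Section~\ref{sec:background} lists the results that we quote. Section~\ref{sec:length} gives an upper tail estimate for the length of loop-erased walk, and Section~\ref{sec:hit} makes the comparison of volumes described above. The upper and lower bounds in \eqref{eq:goal} are proved in Sections~\ref{sec:upper} and \ref{sec:lower}.

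\section{Background}\label{sec:background}

Throughout, $X$ is a simple random walk on $\Z^4$, started at $0$ unless stated otherwise, and $\P_x$ is the law of the walk started at $x$. We write $\tau_A$ and $\tau_A^+$ for the first non-negative and the first positive time at which the walk is in $A$. The norm $\|\cdot\|$ is the $\ell^1$ norm, $\diam$ is the corresponding diameter, and $|\omega|$ is the number of vertices of a simple path $\omega$.

We use the standard bounds \cite{LL}
\[
\P(X_t=0)\lesssim (t+1)^{-2},\qquad \P\Bigl(\max_{j\leq t}\|X_j\|\geq r\Bigr)\lesssim e^{-cr^2/t},\qquad \mathbf G(x,z)\lesssim(1+\|x-z\|)^{-2},
\]
where $\mathbf G$ is the Green's function. The \textbf{capacity} of a finite set $F$ is $\Cp(F)=\sum_{z\in F}\P_z(\tau_F^+=\infty)$. Decomposing at the last visit to $F$ gives
\begin{equation}\label{eq:lastexit}
\sum_{x\in\Lambda_r}\P_x(\tau_F<\infty)=\sum_{z\in F}\P_z(\tau^+_F=\infty)\sum_{x\in\Lambda_r}\mathbf G(x,z)\lesssim r^2\Cp(F)\qquad\text{for } r\geq1.
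\end{equation}

\subsection{Loop-erased random walk}

Let $w[u,v]=(w_j)_{u\leq j\leq v}$ be a path that visits each vertex finitely often, where $v=\infty$ is allowed. Set $s_0=u$ and $s_{i+1}=1+\max\{j:w_j=w_{s_i}\}$, stopping when this exceeds $v$. The \textbf{loop-erasure} $\LE(w[u,v])$ is the simple path $(w_{s_i})_{i\geq 0}$, and we say that its $i$th vertex is \textbf{contributed} by the time $s_i$. The following properties, in which $u\leq m\leq v$, can be read off from the recursion.
\begin{itemize}
\item[(E1)] The vertices of $\LE(w[u,v])$ contributed by times at most $m$ form an initial segment of $\LE(w[u,m])$. The remaining vertices, if there are any, form $\LE(w[u',v])$ for some $u'>m$.
\item[(E2)] Follow $\LE(w[u,m])$ up to and including the first of its vertices that lies in $w[m,v]$. The resulting path is an initial segment of $\LE(w[u,v])$.
\item[(E3)] If $w[u,m]$ and $w[m+1,v]$ are disjoint, then $\LE(w[u,v])$ is $\LE(w[u,m])$ followed by $\LE(w[m+1,v])$.
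\end{itemize}

Let $\rho_t$ be the number of vertices of $\LE(X[0,\infty))$ contributed by times at most $t$. Call $m$ a \textbf{cut time} if $X[0,m]\cap X[m+1,\infty)=\emptyset$, and write
\[
L(t)=t(\log t)^{-1/3}.
\]
The next theorem collects the three non-elementary random walk estimates that we need. All three are also inputs to \cite{HS}.

\begin{theorem}\label{thm:inputs}
Simple random walk on $\Z^4$ has the following properties.
\begin{enumerate}
\item[\rm(i)] {\rm(\cite[Theorem 7.7.5]{Law91} and \cite{Law95}.)} There is a constant $\kappa\geq1$ such that $\P(\kappa^{-1}L(t)\leq\rho_t\leq\kappa L(t))\to1$ as $t\to\infty$.
\item[\rm(ii)] {\rm(\cite[Lemma 7.7.4]{Law91}.)} If $3\leq a\leq b$ and $b-a\geq b/(\log b)^6$, then the probability that $[a,b]$ contains no cut time is $O(\log\log b/\log b)$.
\item[\rm(iii)] {\rm(\cite[Corollary 1.4]{ASS}.)} $\E\Cp(X[0,t])\lesssim t/\log t$ for every $t\geq2$.
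\end{enumerate}
\end{theorem}

\subsection{The uniform spanning tree}

\textbf{Wilson's algorithm} rooted at infinity \cite{Wil}, \cite[Theorem 5.1]{BLPS} generates the futures of any sequence of vertices $x_1,x_2,\ldots$ as follows. At step $i$, run an independent random walk from $x_i$ until it hits $\Gamma(x_1)\cup\dots\cup\Gamma(x_{i-1})$, or forever if it does not. Its loop-erasure is $\Gamma(x_i)$ stopped on hitting this set. The law of the resulting tree does not depend on the chosen sequence.

\medskip
\textbf{The marked subtree.} For $0<p\leq1$, let $M_p$ be a set that contains each vertex independently with probability $p$, independently of $\fT$. We call its elements \textbf{marks}, and consider the vertex set
\[
\fS_p=\bigcup_{x\in M_p}\Gamma(x)=\{z:\fP(z)\cap M_p\neq\emptyset\}.
\]
This set contains the future of each of its vertices, and its law is translation invariant. For each $y\in\Z^4$, Wilson's algorithm gives the following description.
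\begin{itemize}
\item[(W)] Given $\fS_p=A$, the path $\Gamma(0)$ stopped on hitting $A$ is distributed as $\gamma=\LE(X[0,\tau_A])$. Given also $\gamma$, the path $\Gamma(y)$ stopped on hitting $A\cup\gamma$ is the loop-erasure of an independent walk from $y$ stopped on hitting $A\cup\gamma$.
\end{itemize}
To see this, run the algorithm from the marks in $\Lambda_N$, then from $0$, and then from $y$, and let $N\to\infty$. The stopped paths are eventually constant in $N$, because the futures and the walks all hit $\fS_p$ almost surely.

\medskip
\textbf{Mass transport.} Let $\fP(0,n)$ be the set of vertices of $\fP$ at intrinsic distance at most $n$ from $0$. If $B\subseteq\Z^4$ is a random set such that the law of $(\fT,B)$ is translation invariant, then translating $y$ to the origin gives
\begin{equation}\label{eq:mtp}
\E|B\cap\fP(0,n)|=\sum_{y}\sum_{0\leq j\leq n}\P\bigl(y\in B,\ \Gamma(y)_j=0\bigr)\leq(n+1)\,\P(0\in B).
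\end{equation}

\section{The length of loop-erased random walk}\label{sec:length}

In this section we show that the upper bound in Theorem~\ref{thm:inputs}(i) holds with exponential tails. To do so we pass to the subadditive quantity
\[
D[a,b]=\max\bigl\{|\LE(X[u,v])|:a\leq u\leq v\leq b\bigr\},\qquad D_t=D[0,t].
\]

\begin{lemma}\label{lem:length}
There is a constant $C_1\geq1$ such that $\P(D_t\geq C_1mL(t))\leq2^{-m}$ for all integers $t\geq2$ and $m\geq1$.
\end{lemma}

\begin{proof}
We first bound the median of $D_t$, using Lawler's decomposition at cut times. Let $h=\lceil L(t)\rceil$. By Theorem~\ref{thm:inputs}(ii) and a union bound over $O((\log t)^{1/3})$ intervals, with probability $1-o(1)$ each interval $[ih,(i+1)h]$ with $1\leq i\leq t/h$ contains a cut time. Suppose that this holds, and let $0\leq u\leq v\leq t$ with $v-u>4h$. There are then cut times $a\in[u,u+2h]$ and $b\in[v-2h,v]$. By (E3), the path $\LE(X[u,v])$ consists of $\LE(X[a+1,b])$ and at most $4h+1$ other vertices. Also by (E3), $\LE(X[a+1,b])$ is a segment of $\LE(X[0,\infty))$ contributed by times at most $t$. Hence $D_t\leq\rho_t+4h+1$, the case $v-u\leq4h$ being trivial. By Theorem~\ref{thm:inputs}(i), and since $D_t\leq t+1$ for small $t$, we can choose $C_1$ so that
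\begin{equation}\label{eq:median}
\P\bigl(D_t\geq\lfloor C_1L(t)\rfloor\bigr)\leq\tfrac12\qquad\text{for every }t\geq2.
\end{equation}

By (E1) we have $D_t\leq D_s+D[s+1,t]$ whenever $0\leq s<t$. In particular $D_s$, which starts from $D_0=1$, increases by at most one at each step. Let $a,b\geq1$ be integers and let $\sigma$ be the first time at which $D_\sigma=a$. If $D_t\geq a+b$, then $\sigma<t$ and $D[\sigma+1,\sigma+1+t]\geq b$. The strong Markov property yields $\P(D_t\geq a+b)\leq\P(D_t\geq a)\P(D_t\geq b)$, and the lemma follows from \eqref{eq:median}.
\end{proof}

\section{Hitting the marked subtree}\label{sec:hit}

In this section we prove the main estimate of the paper. Let $\tau$ be the time at which a random walk $X$ from the origin, independent of $\fS_p$, first hits $\fS_p$.

\begin{prop}\label{prop:hit}
For every $0<p\leq1$ and all integers $t\geq2$ and $m\geq1$,
\[
\P(\tau>2mt)\leq2^{-m}+2m\exp\left[-\frac{c\,p\,t^2}{\log t}\right].
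\]
\end{prop}

The proof compares two bounds on the volume of the set
\[
\fC=\bigl\{y\in\Z^4:\Gamma(y)\text{ meets }\Gamma(0)\text{ at a vertex outside }\fS_p\bigr\}.
\]
This is the component of $0$ in $\fT\setminus\fS_p$, and is empty when $0\in\fS_p$. The first bound is obtained by conditioning on $\fT$, and the second by conditioning on $\fS_p$.

\begin{lemma}[The component is small]\label{lem:small}
$\E\exp(p|\fC|/2)\leq2$.
\end{lemma}

\begin{proof}
As $w$ moves along $\Gamma(0)$, the pasts $\fP(w)$ form a strictly increasing sequence of finite sets, and $\fC$ is the union of those that contain no mark. Let $s>0$. If $|\fC|\geq s$, then the first set in this sequence with at least $s$ elements contains no mark. This set is determined by $\fT$, so $\P(|\fC|\geq s)\leq(1-p)^s\leq e^{-ps}$. Integrating gives the claim.
\end{proof}

\begin{lemma}[The component is large if the walk survives]\label{lem:large}
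For every integer $t\geq2$, almost surely,
\[
\E\bigl[\,|\fC|\bigm|\fS_p\bigr]\gtrsim\frac{t^2}{\log t}\,\P(\tau>2t\mid\fS_p)^2 .
\]
\end{lemma}

\begin{proof}
Condition on $\fS_p=A$ throughout. We may assume that $0\notin A$. Let $Z$ be a walk from $0$ independent of $X$. Given $y\in\Z^4$, let $Y=y+Z$, and let $\tau'$ be the time at which $Y$ first hits $A$. Put $\gamma=\LE(X[0,\tau])$. By (W),
\begin{equation}\label{eq:wilson}
\P(y\in\fC)\geq\P\bigl(Y\text{ visits }\gamma\text{ before time }\tau'\bigr).
\end{equation}

For $0\leq i,j<t$, let $E_{ij}$ be the event that $X_i=Y_j$, $i<\tau$ and $j<\tau'$. On this event, write $\omega=\LE(X[0,i])$. Let $a$ be the least index with $\omega_a\in X[i,\tau]$, and let $b$ be the least index with $\omega_b\in Y[j,\tau']$. Both exist, since $\omega$ ends at $X_i=Y_j$. Call $(i,j)$ \textbf{good} if $E_{ij}$ holds and $b\leq a$, and let $N_y$ be the number of good pairs. If $(i,j)$ is good, then $\omega_b\in\gamma$ by (E2), and $\omega_b\notin A$. The event on the right of \eqref{eq:wilson} therefore holds whenever $N_y>0$.

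Given $X[0,i]$ and $Y[0,j]$ satisfying $E_{ij}$, the paths $X[i,\tau]$ and $Y[j,\tau']$ are independent and have the same law. Thus $b\leq a$ with conditional probability at least $1/2$. The kernel $P^A_i(x,z)=\P_x(X_i=z,\ \tau_A>i)$ is symmetric, so that
\[
\sum_y\E N_y\geq\frac12\sum_{i,j<t}\sum_{y,z}P^A_i(0,z)P^A_j(y,z)=\frac12\sum_{i,j<t}\P(\tau>i+j)\geq\frac{t^2}{2}\P(\tau>2t).
\]
For the second moment we ignore $A$ and count all pairs with $X_i=Y_j$. This gives
\begin{align*}
\sum_y\E N_y^2&\leq\sum_{i,i',j,j'<t}\ \sum_y\P\bigl(X_i=y+Z_j,\ X_{i'}=y+Z_{j'}\bigr)\\
&=\sum_{i,i',j,j'<t}\P\bigl(X_{i'}-X_i=Z_{j'}-Z_j\bigr)\leq4t^2\sum_{u,v<t}\P(X_{u+v}=0)\lesssim t^2\log t,
\end{align*}
where $u=|i-i'|$ and $v=|j-j'|$. By Cauchy--Schwarz,
\[
\E|\fC|\geq\sum_y\P(N_y>0)\geq\frac{\bigl(\sum_y\E N_y\bigr)^2}{\sum_y\E N_y^2}\gtrsim\frac{t^2}{\log t}\P(\tau>2t)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hit}]
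Call a vertex $x$ \textbf{remote} if, given $\fS_p$, a walk from $x$ avoids $\fS_p$ up to time $2t$ with probability greater than $1/2$. If $0$ is remote, then $\E[|\fC|\mid\fS_p]\gtrsim t^2/\log t$ by Lemma~\ref{lem:large}. Lemma~\ref{lem:small} and Jensen's inequality give $\E\exp\bigl(\frac p2\E[|\fC|\mid\fS_p]\bigr)\leq2$. Hence, by Markov's inequality,
\[
\P(0\text{ is remote})\leq2\exp\bigl[-cpt^2/\log t\bigr].
\]
Since $X$ is independent of $\fS_p$, and the law of $\fS_p$ is translation invariant, the same bound holds for each of the $m$ vertices $X_0,X_{2t},\ldots,X_{2(m-1)t}$. By the Markov property of $X$, the probability that none of these vertices is remote and $\tau>2mt$ is at most $2^{-m}$.
\end{proof}

We now translate the proposition into a statement about the tree, at the scales \eqref{eq:scales}. Let $\gamma_k(x)$ be the future of $x$ stopped at its first vertex in $\fS_{p_k}$.

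\begin{corollary}\label{cor:branch}
For every $k\geq0$ and $\lambda\geq1$,
\[
\P\bigl(|\gamma_k(0)|>\lambda n_k\ \text{ or }\ \diam\gamma_k(0)>\lambda r_k\bigr)\lesssim\exp(-c\lambda^{1/3}).
\]
\end{corollary}

\begin{proof}
By (W) we may take $\gamma_k(0)=\LE(X[0,\tau])$, with $p=p_k$. Let $m\geq2$ be an integer, and set $t=m4^k$ and $T=2mt$. Then $\log t\leq m(k+1)$, so $p_kt^2/\log t\geq m$. Also $\log T\geq k+1$, so $L(T)\leq2m^2n_k$. By Proposition~\ref{prop:hit}, Lemma~\ref{lem:length}, and the Gaussian bound on the displacement, with probability $1-O(e^{-cm})$ we have
\[
\tau\leq T,\qquad D_T\leq2C_1m^3n_k,\qquad\text{and}\qquad\max_{j\leq T}\|X_j\|\leq m^3r_k .
\]
On this event $|\gamma_k(0)|\leq2C_1m^3n_k$ and $\diam\gamma_k(0)\leq2m^3r_k$. Take $m=\lfloor(\lambda/2C_1)^{1/3}\rfloor$, noting that the claim is trivial for bounded $\lambda$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

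In this section we prove the three upper bounds in \eqref{eq:goal}.

\begin{prop}\label{prop:upper}
There is a constant $C_2\geq1$ such that for every $K\geq1$, each of the events
\[
\{\radint(\fP)>C_2n_K\},\qquad\{\radext(\fP)>C_2r_K\},\qquad\{|\fP|\geq1/p_K\}
\]
has probability $O(q_K)$.
\end{prop}

We deduce the proposition from the existence of a sparse set that meets every past of large radius.

\begin{lemma}[A net for the tree]\label{lem:net}
There is a constant $C_2\geq1$ with the following property. For every $K\geq1$ there is a random set $B_K\subseteq\Z^4$ such that the law of $(\fT,B_K)$ is translation invariant, $\P(0\in B_K)\lesssim p_K$, and
\[
\fP\cap B_K=\emptyset\quad\Longrightarrow\quad\radint(\fP)\leq C_2n_K\ \text{ and }\ \radext(\fP)\leq C_2r_K .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:upper} given Lemma~\ref{lem:net}]
If $\radint(\fP)\leq n$, then $\fP=\fP(0,n)$. It follows from \eqref{eq:mtp} that
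\begin{equation}\label{eq:netbound}
\P\bigl(\radint(\fP)\leq n,\ \fP\cap B_K\neq\emptyset\bigr)\lesssim(n+1)p_K .
\end{equation}
Taking $n=C_2n_{K+1}$ gives $\P(C_2n_K<\radint(\fP)\leq C_2n_{K+1})\lesssim q_K$. Since $\fP$ is almost surely finite, we can sum over scales to obtain
\[
\P(\radint(\fP)>C_2n_K)\lesssim\sum_{k\geq K}q_k\lesssim q_K .
\]
It remains to bound the other two events when $\radint(\fP)\leq C_2n_K$. For the extrinsic radius, apply \eqref{eq:netbound} with $n=C_2n_K$. For the volume, Markov's inequality and \eqref{eq:mtp} with $B=\Z^4$ give
\[
\P\bigl(|\fP(0,C_2n_K)|\geq1/p_K\bigr)\leq(C_2n_K+1)p_K\lesssim q_K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Take the sets of marks $M_{p_0},\ldots,M_{p_K}$ to be independent of each other and of $\fT$. Note that $M_{p_0}=\Z^4$. Let $\lambda_k=2^{(K-k)/2}$, and call $\gamma_k(y)$ \textbf{long} if $|\gamma_k(y)|>\lambda_kn_k$ or $\diam\gamma_k(y)>\lambda_kr_k$. Define
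\[
B_K=M_{p_K}\cup\bigcup_{k=1}^K\bigl\{y\in M_{p_{k-1}}:\gamma_k(y)\text{ is long}\bigr\}.
\]
The path $\gamma_k(0)$ is independent of $M_{p_{k-1}}$, and $p_{k-1}\leq16^{K-k+1}p_K$. Corollary~\ref{cor:branch} therefore gives
\[
\P(0\in B_K)\lesssim p_K+p_K\sum_{j\geq0}16^{j+1}\exp(-c2^{j/6})\lesssim p_K .
\]

Suppose now that $\fP\cap B_K=\emptyset$, and let $x\in\fP$. Put $x_0=x$, and for $1\leq k\leq K$ let $x_k$ be the last vertex of $\gamma_k(x_{k-1})$. Thus $x_k\in\fS_{p_k}$ for every $0\leq k\leq K$. As $\fP$ contains no vertex of $M_{p_K}$, it is disjoint from $\fS_{p_K}$, and so $x_K\notin\fP$. Let $J$ be the least index with $x_J\notin\fP$. The path in $\fT$ from $x$ to $0$ is then an initial segment of the concatenation of $\gamma_1(x_0),\ldots,\gamma_J(x_{J-1})$.

We claim that none of these $J$ paths is long. Let $1\leq k\leq J$. If $x_{k-1}\in\fS_{p_k}$, then $\gamma_k(x_{k-1})$ is a single vertex. Otherwise, use $x_{k-1}\in\fS_{p_{k-1}}$ to choose $y\in M_{p_{k-1}}\cap\fP(x_{k-1})$. Since $y\in\fP$ we have $y\notin B_K$, so $\gamma_k(y)$ is not long. The future of $y$ cannot meet $\fS_{p_k}$ before $x_{k-1}$, because $x_{k-1}\notin\fS_{p_k}$. Hence $\gamma_k(x_{k-1})$ is a subpath of $\gamma_k(y)$, which proves the claim.

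It follows that $\|x\|\leq\sum_{k=1}^K\lambda_kr_k\lesssim r_K$, and that the intrinsic distance from $x$ to $0$ is at most
\[
\sum_{k=1}^K\lambda_kn_k\leq n_K\sum_{j\geq0}2^{j/2}4^{-j}(j+1)^{1/3}\lesssim n_K.\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we prove a single inequality that yields all three lower bounds. The idea is that a box of radius $r$ has room for order $\log r$ branches of the tree that do not interfere with each other.

\begin{prop}\label{prop:lower}
There is a constant $c>0$ such that, for all sufficiently large $k$,
\[
\E\Bigl[\min\{1,p_k|\fP|\}\,\mathbf 1\bigl(\radint(\fP)\geq cn_k,\ \radext(\fP)\geq cr_k\bigr)\Bigr]\gtrsim q_k .
\]
\end{prop}

\begin{proof}
Let $r=r_k$, $t=r^2$ and $L=L(t)\asymp n_k$. With $\kappa$ as in Theorem~\ref{thm:inputs}(i), put $\alpha=1/(2\kappa)$ and $s=\lceil\alpha^2t\rceil$, so that $\kappa L(s)\leq\alpha L$ for large $k$. Given an integer $R\geq1$, call a walk \textbf{typical} if
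\[
\rho_s\leq\alpha L,\qquad\rho_t\geq2\alpha L,\qquad\text{and}\qquad r/R\leq\|X_j-X_0\|\leq Rr\quad\text{for all }s\leq j\leq t .
\]
Four-dimensional Brownian motion does not return to its starting point. By Donsker's theorem and Theorem~\ref{thm:inputs}(i), we can therefore fix $R$ so that a walk is typical with probability at least $3/4$ for all large $k$.

Let $x_1,\ldots,x_N$ be independent uniform points of $\Lambda_r$, where $N=\lfloor\eps k\rfloor$ and $0<\eps\leq1$. Generate $\fT$ by Wilson's algorithm, beginning with independent walks $X^1,\ldots,X^N$ started at these points. The tree is then independent of the points. For $i\neq j$, \eqref{eq:lastexit} and Theorem~\ref{thm:inputs}(iii) give
\[
\P\bigl(X^j[0,\infty)\cap X^i[0,t]\neq\emptyset\bigr)\lesssim r^{-2}\,\E\Cp(X[0,t])\lesssim1/k .
\]
Call $i$ \textbf{successful} if $X^i$ is typical and $X^i[0,t]$ is disjoint from $X^j[0,\infty)$ for every $j<i$. We can fix $\eps$ so small that each $i$ is successful with probability at least $1/2$.

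Let $V$ be the set of $z\in\Lambda_{(R+1)r}$ whose past has intrinsic radius at least $\alpha L$, has extrinsic radius at least $r/R$, and contains one of the points $x_i$. Suppose that $i$ is successful. Then $X^i$ is not stopped by time $t$. By (E1), the first $\rho_t(X^i)$ vertices of $\LE(X^i[0,\infty))$ form an initial segment of $\Gamma(x_i)$, and none of them was added at an earlier step. Those with index in $[\alpha L,2\alpha L)$ are contributed by times in $(s,t]$, and so belong to $V$. Each successful $i$ thus adds at least $\alpha L-1$ new vertices to $V$, and
\[
\E|V|\geq\frac N2(\alpha L-1)\gtrsim kn_k .
\]

On the other hand, given $\fT$, the set $\fP(z)$ contains one of the points $x_i$ with probability at most $\min\{1,N|\fP(z)|/|\Lambda_r|\}\leq\min\{1,p_k|\fP(z)|\}$. By translation invariance,
\[
\E|V|\lesssim r^4\,\E\Bigl[\min\{1,p_k|\fP|\}\,\mathbf 1\bigl(\radint(\fP)\geq\alpha L,\ \radext(\fP)\geq r/R\bigr)\Bigr].
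\]
The proposition follows since $kn_k/r^4\asymp q_k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:ext}]
All three upper bounds follow from Proposition~\ref{prop:upper}, and the lower bounds for the two radii follow from Proposition~\ref{prop:lower}. For the volume, let $0<\delta<1$. Proposition~\ref{prop:lower} and the upper bound on $\P(|\fP|\geq n)$ give, for large $k$,
\[
cq_k\leq\E\min\{1,p_k|\fP|\}\leq\P(|\fP|>\delta/p_k)+p_k\sum_{1\leq n\leq\delta/p_k}\P(|\fP|\geq n)\leq\P(|\fP|>\delta/p_k)+C\delta^{1/2}p_k^{1/2}k^{1/6}.
\]
Here $c$ and $C$ do not depend on $\delta$, and $p_k^{1/2}k^{1/6}\asymp q_k$. Fixing $\delta$ sufficiently small yields $\P(|\fP|>\delta/p_k)\gtrsim q_k$, which completes the proof of \eqref{eq:goal}.
\end{proof}

\end{document}
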